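\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ra}{\rightarrow}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}

\title{Period Integrals and Torelli Theorems for Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Torelli problem for CY hypersurfaces in a flag variety $G/P$ of any Lie type. For all but finitely many flag varieties, we show that every smooth anticanonical hypersurface, together with its ambient space, is determined by the symbols at one point of the second order equations satisfied by its period integrals. The generic Torelli theorem and a derived Torelli theorem follow. The proof rests on a sumset inequality from additive combinatorics.
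\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X=G/P$ be a $d$-dimensional flag variety of a complex semisimple group $G$. Put $L=K_X^{-1}$ and $V=H^0(X,L)$. A general section $f\in V$ cuts out a smooth Calabi-Yau (CY) hypersurface $Y=Y_f$, with a holomorphic top form $\omega_f$ given by a Poincar\'e residue. Lian, Song and Yau \cite{LSY} showed that the period integrals of $\omega_f$ satisfy a regular holonomic system on $V$, the tautological system. Its second order generators come from the quadrics containing $X$, and its solution sheaf was determined in \cite{BHLSY}\cite{HLZ}. By the local Torelli theorem, the periods separate nearby isomorphism classes. The Torelli problem asks whether they determine $Y$ itself.

One can read off $X$ from the tautological system, but only because the system is written in the linear coordinates of $V$. These coordinates are not part of the Hodge theory of $Y$. An invariant which survives any change of coordinates on the moduli space is
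$$
I(Y)=\ker\big(\Sym^2H^1(Y,T_Y)\ra H^2(Y,\wedge^2T_Y)\big).
$$
This is the space of symbols, at the point $Y$, of the second order equations satisfied by the periods (section \ref{sec-torelli}). It depends only on the infinitesimal variation of Hodge structure of $Y$.

Let us recall what is known. Donagi \cite{Donagi} proved the generic Torelli theorem for most hypersurfaces in projective space. He recovered the Jacobian ring from the infinitesimal variation by means of the symmetrizer lemma. Green \cite{Green} treated hypersurfaces of high degree in a variety with very ample canonical bundle. Saito \cite{Saito} and Konno \cite{Konno} carried Donagi's method over to flag varieties of Picard number one, under conditions on the degree. Relations of small rank were used to settle further degrees in projective space \cite{CG}\cite{LZ}. In the CY case the Hodge structure only involves the degrees which are multiples of $L$, and the symmetrizer lemma yields nothing new. This case was taken up by Voisin.

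\begin{thm}\cite{V1}\cite{V2}
The generic Torelli theorem holds for hypersurfaces of degree $d+1$ in $\PP^d$, if $d=4$ or if $d$ is sufficiently large.
\end{thm}

For large $d$ her proof uses the variation of Hodge structure to higher order, along Schiffer variations. Whether the first order variation suffices is left open in \cite[\S1.2]{V2}. Jacobian rings for other flag varieties are described in \cite{HLYY}\cite{HY}, but we know of no published generic Torelli theorem for CY hypersurfaces of dimension at least three in these spaces.

The purpose of this paper is to solve the problem for all flag varieties at once, with finitely many exceptions. No genericity assumption is needed for the main result.

\begin{thm}\label{main}
There is an absolute constant $d_0$ with the following property. Let $X,X'$ be flag varieties of dimension $d\geq d_0$, and let $Y\subset X$, $Y'\subset X'$ be smooth anticanonical hypersurfaces. Suppose that some linear isomorphism $H^1(Y',T_{Y'})\ra H^1(Y,T_Y)$ carries $I(Y')$ onto $I(Y)$. Then there is an isomorphism $X\ra X'$ which carries $Y$ onto $Y'$.
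\end{thm}

\begin{cor}\label{torelli}
Let $X,X',Y,Y'$ be as above, with $d\geq d_0$. Each of the following conditions implies that $(X,Y)\cong(X',Y')$.
\begin{enumerate}
\item The infinitesimal variations of Hodge structure of $Y$ and $Y'$ are isomorphic.
\item $Y$ is very general in $X$, and the rational Hodge structures $H^{d-1}(Y,\QQ)_{van}$ and $H^{d-1}(Y',\QQ)_{van}$ are isomorphic.
\item The bounded derived categories of coherent sheaves on $Y$ and $Y'$ are equivalent as $\CC$-linear triangulated categories.
\end{enumerate}
\end{cor}

Thus the period map is generically injective, and the periods of a very general member also determine the family it belongs to. There are only finitely many flag varieties of each dimension, so only finitely many families are left out. Some bound is needed, since Theorem \ref{main} is false for quartic surfaces. Our constant $d_0$ is effective but large, and the theorem says nothing about CY threefolds.

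The proof is based on a comparison of sizes. Put $N=\dim V$. The relations in $I(Y)$ are the quadrics of $X$, up to an error which lies in a subspace of $H^0(X,2L)$ of dimension at most $e^{C\sqrt d}N$ (sections \ref{sec-flag} and \ref{sec-jac}). On the other hand, a sumset inequality of Bourgain, Dilworth, Ford, Konyagin and Kutzarova \cite{BDFKK} shows that products of large linear systems exceed $N$ by a factor $e^{cd/\log d}$. From this we deduce that a $2\times e$ matrix of sections, whose minors span a small space, has rank one after a few columns are discarded (section \ref{sec-sum}). This lemma allows us to transport rational functions from $X'$ to $X$, and so to construct an isomorphism. A second use of the lemma removes the errors and identifies the Jacobian ideals (section \ref{sec-rec}). Corollary \ref{torelli} is derived in section \ref{sec-torelli}, and section \ref{sec-ex} contains examples.

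Several ingredients are borrowed. The passage from linear systems to sets of lattice points is that of Newton-Okounkov theory \cite{KK}, and analogies between sumsets and products of function spaces are studied for instance in \cite{BCZ}. The last step of the reconstruction is the Mather-Yau argument \cite{MY}, as used in \cite{Donagi}. The deduction of part (2) of the corollary follows \cite{Donagi} and \cite[\S1.1]{V2}. The use of Hochschild cohomology in part (3) is in the spirit of \cite{HR}\cite{LZ}.

\section{Linear systems on flag varieties}\label{sec-flag}

We take $G$ simply connected, with no simple factor contained in $P$. Then $G$ has rank at most $d$. Let $\rho$ be the half sum of the positive roots. Let $\Psi$ be the set of the $d$ positive roots which are not roots of the Levi factor of $P$, and $\alpha_1,..,\alpha_r$ the simple roots in $\Psi$. The corresponding fundamental weights define line bundles $H_1,..,H_r$, which form a basis of $Pic(X)$. We write line bundles additively, identify them with weights, and put $\Gamma(M)=H^0(X,M)$.

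We shall use the following standard facts \cite{Bott}\cite[Ch.~3]{BK}.
\begin{itemize}
\item A line bundle $M=\sum m_iH_i$ has a nonzero section iff it is dominant, i.e. all $m_i\geq0$. In that case it is globally generated, has no higher cohomology, and
\begin{equation}\label{weyl}
h^0(M)=\prod_{\alpha\in\Psi}\Big(1+\frac{\bra M,\alpha^\vee\ket}{\bra\rho,\alpha^\vee\ket}\Big).
\end{equation}
\item For dominant $M,M'$, the map $\Gamma(M)\otimes\Gamma(M')\ra\Gamma(M+M')$ is onto.
\item (Kostant) The subvariety $X\subset\prod_i\PP\,\Gamma(H_i)^*$ is cut out by equations of the multidegrees $H_i+H_j$, $1\leq i\leq j\leq r$.
\item $H^q(X,\Omega_X^p)=0$ for $p\neq q$, and $H^q(X,T_X)=0$ for $q>0$.
\end{itemize}
We write $M\leq M'$ if $M'-M$ is dominant. Since $L=\sum_{\alpha\in\Psi}\alpha$ is $2\rho$ minus the sum of the positive roots of the Levi factor, we have
\begin{equation}\label{lambda}
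L=\sum\lambda_iH_i,\qquad 2\leq\lambda_i\leq3d.
\end{equation}

\medskip\noindent{\bf Conventions.} From now on $d$ is larger than a suitable absolute constant. The letters $\kappa$ and $\eps$ stand for numbers of the form
$$
\kappa=e^{C\sqrt d},\qquad \eps=e^{-cd/\log d},
$$
where $C,c>0$ are absolute constants which may change from one occurrence to the next. They change only finitely many times, and never depend on the varieties or sections considered. Thus any fixed power of $d$ is at most $\kappa$, and we may replace $\kappa^2$ by $\kappa$, and $\kappa\eps$ by $\eps$.

A vector space is {\it large} if its dimension is at least $N/\kappa$. A statement holds for {\it almost all} $u\in E$ if it holds on a linear subspace of $E$ of codimension at most $\eps N$. This notion is preserved under pull back by linear maps, and under imposing $\kappa$ such statements at once. If $E$ is large, then so is the subspace.

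\begin{lem}\label{sizes}
\begin{enumerate}
\item $N\geq2^d$, and $h^0(H_i)\leq\kappa$. The spaces $\Gamma(L-H_i)$ and $\Gamma(L-H_i-H_j)$ are large.
\item There are coordinates on the big cell $\CC^d\subset X$, and trivializations of all line bundles there compatible with tensor products, in which the sections of any $M\leq2L$ are polynomials of degree at most $d^4$.
\item Let $M\leq L$ with $\Gamma(M)$ large. Let $\xi$ be a rational section of a vector bundle on $X$. If $u\xi$ is regular for almost all $u\in\Gamma(M)$, then $\xi$ is regular.
\item For $M$ dominant and $k\leq3$, we have $\sum_jh^j(X,\wedge^kT_X\otimes M)\leq\kappa\,h^0(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $w$ be the longest element of the Weyl group of the Levi factor. Then $L=\rho+w\rho$, and $w$ permutes $\Psi$. So each factor in eqn. (\ref{weyl}) for $M=L$ is at least $2$.

For $M=H_i$, the factors different from $1$ come from the coroots which involve $\alpha_i^\vee$, and for these $\bra H_i,\alpha^\vee\ket\leq6$. Such a coroot of height at most $h$ is supported on the nodes at distance less than $h$ from $\alpha_i$. These form a connected diagram with at most $3h$ nodes. A connected diagram with $n$ nodes has at most $2n^2$ positive roots. Hence there are at most $18h^2$ such coroots, and the $k$th smallest height is at least $\sqrt{k/18}$. It follows that
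$$
\log h^0(H_i)\leq 6\sum_{k\leq d}\sqrt{18/k}\leq51\sqrt d.
$$
Finally $L-H_i-H_j$ is dominant by eqn. (\ref{lambda}), so that $N\leq h^0(H_i)h^0(H_j)h^0(L-H_i-H_j)$. Likewise for $L-H_i$.

(2) Let $M$ be dominant, and $v_M$ a highest vector in $\Gamma(M)^*$. A section $s$ is represented by the polynomial $\bra s,\exp(\sum_{\alpha\in\Psi}t_\alpha e_{-\alpha})v_M\ket$. Each $e_{-\alpha}$ lowers the height of a weight by at least $1$. So the degree is at most the difference in height between the highest and the lowest weight. This difference is $\sum_{\alpha>0}\bra M,\alpha^\vee\ket\leq6d\sum m_i\leq36d^3$.

(3) Otherwise $\xi$ has a pole along a prime divisor, on which all these $u$ vanish. The class of the divisor is at least $H_i$ for some $i$, so the $u$ span a space of dimension at most $h^0(M-H_i)$. In eqn. (\ref{weyl}), replacing $M$ by $M-H_i$ lowers the factor for $\alpha_i$ from $m_i+1$ to $m_i$, and increases no factor. So the codimension is at least $h^0(M)/(3d+1)$, which exceeds $\eps N$.

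(4) Pulling back to $G/B$ does not change the cohomology. There the bundle is filtered by at most $d^3$ line bundles of weights $M+\beta$, where $\beta$ is a sum of $k$ roots. By Bott's theorem, the total dimension of the cohomology of each is
$$
\prod_{\alpha>0}\frac{|\bra M+\beta+\rho,\alpha^\vee\ket|}{\bra\rho,\alpha^\vee\ket}
\leq h^0(M)\exp\sum_{\alpha>0}\frac{|\bra\beta,\alpha^\vee\ket|}{\bra\rho,\alpha^\vee\ket}.
$$
The number of coroots of a given height which are not orthogonal to a given root is bounded by an absolute constant. This is clear for the exceptional types. In a classical type, a root involves at most two of the standard coordinates, and a coroot is determined up to bounded ambiguity by its height and one coordinate that it involves. Since heights are at most $2d^2$, the last sum is $O(\log d)$.
\end{proof}

\section{Sumsets and matrices of rank one}\label{sec-sum}

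\begin{thm}\cite[Theorem 5]{BDFKK}
Let $m\geq2$, and let $\tau_m$ be the solution of $m^{-2\tau}+(1-1/m)^\tau=1$. Then $|\cP+\cQ|\geq(|\cP||\cQ|)^{\tau_m}$ for all subsets $\cP,\cQ$ of $\{0,..,m-1\}^d$.
\end{thm}

For $m\geq5$, the inequality therefore holds with the exponent
\begin{equation}\label{tau}
\tau=\frac12+\frac1{8\log m}.
\end{equation}
Indeed, the left side of the equation for $\tau_m$ is decreasing. At this $\tau$ it is at least $e^{-1/4}/m+1-\tau/(m-1)\geq1$, so $\tau\leq\tau_m$.

\begin{prop}\label{rankone-exact}
Let $E$ be a vector space of dimension $e>0$. Let $A,B:E\ra\CC[t_1,..,t_d]$ be linear maps whose values have degree at most $\delta$, with $\delta\geq2$ and $A$ injective. Let $z$ be the dimension of the span $Z$ of the minors
$$
\mu(u,u')=A(u)B(u')-A(u')B(u).
$$
Take $m=2\delta+1$ in eqn. (\ref{tau}), and put $q=2z^{1/\tau}/e$. If $q<e/16$, then there is a rational function $\varphi$ such that $B=\varphi A$ on a subspace of $E$ of codimension at most $q$.
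\end{prop}

\begin{proof}
For a nonzero polynomial, let $v$ denote its lexicographically smallest exponent. This extends to a valuation on $\CC(t_1,..,t_d)$, with $v(0)=\infty$. On the nonzero elements of a $k$-dimensional space of polynomials, $v$ takes exactly $k$ values. For nonzero $u,u'\in E$, put
$$
\Delta(u,u')=v\Big(\frac{Bu'}{Au'}-\frac{Bu}{Au}\Big)=v(\mu(u,u'))-v(Au)-v(Au').
$$
This symmetric function takes finitely many values, among them $\infty$. It satisfies $\Delta(u,u'')\geq\min(\Delta(u,u'),\Delta(u',u''))$. For a value $\varrho$ of $\Delta$ and $u_0\neq0$, we call
$$
\cB=\{u\neq0\mid\Delta(u_0,u)\geq\varrho\}
$$
the ball of level $\varrho$ with center $u_0$. The balls of a given level partition $E-0$. Put
$$
\cP(\cB)=\{v(Au)\mid u\in\cB\},\qquad
\cQ(\cB)=\{v(\mu(u_0,u))\mid u\neq0,\ u\notin\cB\}.
$$
Both sets lie in $\{0,..,2\delta\}^d$. We claim that
\begin{equation}\label{PQ}
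|\cP(\cB)|+|\cQ(\cB)|\geq e,\qquad |\cP(\cB)|\,|\cQ(\cB)|\leq z^{1/\tau}=eq/2.
\end{equation}
If the first inequality failed, there would be $u\neq0$ such that $Au$ has no monomial with exponent in $\cP(\cB)$, and $\mu(u_0,u)$ has none with exponent in $\cQ(\cB)$. Such a $u$ could lie neither inside nor outside $\cB$. For the second, let $u\in\cB$ and $u'\notin\cB$. Then $\Delta(u,u')=\Delta(u_0,u')$, that is
$$
v(\mu(u,u'))=v(Au)+v(\mu(u_0,u'))-v(Au_0).
$$
So a translate of $\cP(\cB)+\cQ(\cB)$ lies in $v(Z-0)$, and the sumset inequality applies.

Among the balls with $|\cP(\cB)|\geq e/2$, choose one of highest level $\varrho$. Such balls exist, since $E-0$ is one. Suppose first that $\varrho=\infty$. Then $|\cQ(\cB)|$ is the rank of the linear map $u\mapsto\mu(u_0,u)$, and it is at most $q$ by eqn. (\ref{PQ}). So we can take $\varphi=Bu_0/Au_0$.

Suppose now that $\varrho<\infty$. Then $\cB$ is a disjoint union of balls $\cB_c$ of the next level, and $\Delta(u,u')=\varrho$ when $u,u'$ lie in different $\cB_c$. By our choice $|\cP(\cB_c)|<e/2$. So eqn. (\ref{PQ}) gives $|\cQ(\cB_c)|>e/2$, and then $|\cP(\cB_c)|\leq q<e/16$. The sets $\cP(\cB_c)$ cover $\cP(\cB)$. Collecting them one at a time, we obtain a union $\cP_1$ with $e/8\leq|\cP_1|\leq e/4$. The union $\cP_2$ of the remaining sets has at least $e/4$ elements. Since $\cP_1+\cP_2+\varrho\subset v(Z-0)$, we get $e^2/32\leq z^{1/\tau}=eq/2$. This contradicts $q<e/16$.
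\end{proof}

\begin{cor}\label{rankone} (Rank one lemma)
Let $E$ be large, and $M,M'\leq2L$. Let $A:E\ra\Gamma(M)$ and $B:E\ra\Gamma(M')$ be linear, with $\dim\ker A\leq\kappa$. Suppose that the minors $A(u)B(u')-A(u')B(u)$ span a space of dimension at most $\kappa N$. Then there is a rational section $\varphi$ of $M'-M$ such that $B(u)=\varphi A(u)$ for almost all $u\in E$.
\end{cor}

\begin{proof}
As $N\geq2^d$, we have $\kappa\leq\eps N$. So we may replace $E$ by a complement of $\ker A$. By Lemma \ref{sizes}(2), the proposition can be applied with $\delta=d^4$. Put $\eta=2\tau-1=1/(4\log(2d^4+1))$. Then $1/\tau\leq2-\eta$, and hence
$$
q\leq\kappa N^{1-\eta}\leq\kappa\,2^{-\eta d}N\leq\eps N.
$$
In particular $q<e/16$.
\end{proof}

\section{The Jacobian ideal of a CY hypersurface}\label{sec-jac}

Let $f\in V$ define a smooth hypersurface $Y$. Let $\cA$ be the bundle of differential operators of order at most one from $L$ to $L$. It is an extension
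$$
0\ra\cO_X\ra\cA\ra T_X\ra0.
$$
Because $Y$ is smooth, the $\cO_X$-linear map $\cA\ra L$, $\xi\mapsto\xi f$, is onto. For dominant $M$, put
$$
J(M)=\{\xi f\mid\xi\in H^0(X,\cA\otimes M)\}\subset\Gamma(L+M).
$$
We have $J(M)\Gamma(M')\subset J(M+M')$. By Lemma \ref{sizes}(4),
\begin{equation}\label{Jsize}
\dim J(0)\leq\kappa,\qquad\dim J(L)\leq\kappa N.
\end{equation}
Below we often use the isomorphism $\wedge^kT_X\cong\Omega_X^{d-k}\otimes L$.

\begin{prop}\label{ivhs}
The Kodaira-Spencer map $a\mapsto[a]$ induces an isomorphism $V/J(0)\cong H^1(Y,T_Y)$. There is a space $J^+$ with $J(L)\subset J^+\subset\Gamma(2L)$ and $\dim J^+/J(L)\leq\kappa$, such that
$$
\sum[a_k][b_k]\in I(Y)\iff\sum a_kb_k\in J^+.
$$
\end{prop}

\begin{proof}
Let $\nu\in H^1(Y,T_Y\otimes L^{-1})$ be the class of the normal sequence
$$
0\ra T_Y\ra T_X|_Y\ra L|_Y\ra0,
$$
so that $[a]=a\nu$. Let $M=0$ or $M=L$. Then $H^1(X,M)=0$ and $H^1(X,T_X\otimes M\otimes L^{-1})=0$. So the maps
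$$
\Gamma(L+M)\ra H^0(Y,L+M),\qquad H^0(X,\cA\otimes M)\ra H^0(Y,T_X\otimes M)
$$
are onto. The kernel of the first is $f\,\Gamma(M)\subset J(M)$. Moreover, the restriction of $\xi f$ to $Y$ is the normal component of the symbol of $\xi$. It follows that $J(M)$ is the kernel of
$$
\Gamma(L+M)\ra H^1(Y,T_Y\otimes M),\qquad g\mapsto g\nu.
$$
For $M=0$ this map is onto. Indeed $H^1(Y,T_X)=0$, since $H^1(X,T_X)$ and $H^2(X,\Omega^{d-1}_X)$ vanish.

Now $[a]\wedge[b]=(ab\,\nu)\wedge\nu$. Let $J^+$ be the kernel of $g\mapsto(g\nu)\wedge\nu$ on $\Gamma(2L)$. Up to sign, the map $\wedge\nu:H^1(T_Y\otimes L)\ra H^2(\wedge^2T_Y)$ is the coboundary of
$$
0\ra\wedge^2T_Y\ra\wedge^2T_X|_Y\ra T_Y\otimes L\ra0.
$$
Hence $\dim J^+/J(L)\leq h^1(Y,\wedge^2T_X)\leq h^1(X,\wedge^2T_X)+h^2(X,\Omega_X^{d-2})\leq\kappa$.
\end{proof}

\begin{lem}\label{syz}
The kernel of $H^0(X,\cA\otimes2L)\ra\Gamma(3L)$, $\xi\mapsto\xi f$, has dimension at most $\kappa N$.
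\end{lem}

\begin{proof}
The Koszul complex
$$
\cdots\ra\wedge^3\cA\ra\wedge^2\cA\otimes L\ra\cA\otimes L^2\ra L^3\ra0
$$
is exact. So the dimension is at most $\sum_{i\geq0}h^i(X,\wedge^{i+2}\cA\otimes L^{1-i})$. The terms $i=0,1$ are at most $\kappa N$ by Lemma \ref{sizes}(4). For $i\geq2$, the bundle is an extension of $\Omega_X^{d-i-2}\otimes L^{2-i}$ by $\Omega_X^{d-i-1}\otimes L^{2-i}$. For $i=2$ these have no $H^2$, because $d-4>2$. For $i\geq3$ they have no $H^i$, by the Akizuki-Nakano vanishing theorem.
\end{proof}

The next result turns statements about almost all sections into exact ones.

\begin{prop}\label{division} (Division)
Let $M=0$ or $M=H_i$, and let $g\in\Gamma(L+M)$. If $gu\in J^+$ for almost all $u\in\Gamma(L-M)$, then $g\in J(M)$.
\end{prop}

\begin{proof}
Since $\dim J^+/J(L)\leq\kappa$, we have $gu\in J(L)$ on a subspace $U\subset\Gamma(L-M)$ of codimension at most $\eps N$. Choose a linear map $s:U\ra H^0(X,\cA\otimes L)$ with $s(u)f=gu$. The operators
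$$
u\,s(u')-u's(u)\in H^0(X,\cA\otimes(2L-M))
$$
kill $f$. Multiplying by a nonzero section of $M$ and applying Lemma \ref{syz}, we see that they span a space of dimension at most $\kappa N$.

As $L$ is very ample, we can choose $h_0,..,h_d\in V$ whose $1$-jets are independent at a general point. For each $j$, apply the rank one lemma to $A(u)=u$ and $B(u)=s(u)h_j$. We find a subspace $U_0\subset U$ of codimension at most $\eps N$ such that $s(u)h_j/u$ is independent of $u\in U_0-0$, for every $j$. A first order operator is determined by its values on the $h_j$. Hence $s(u)=u\xi$ on $U_0$, for a single rational section $\xi$ of $\cA\otimes M$. By Lemma \ref{sizes}(3), $\xi$ is regular. Finally $s(u)f=gu$ gives $g=\xi f$.
\end{proof}

\section{Reconstruction of the hypersurface}\label{sec-rec}

In this section we prove Theorem \ref{main}. Objects attached to $X'$ and $Y'$ carry a prime. By Proposition \ref{ivhs}, the given isomorphism and its inverse lift to linear maps
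$$
\theta:V'\ra V,\qquad\theta':V\ra V'.
$$
By eqn. (\ref{Jsize}), the maps $\theta'\theta-1$ and $\theta\theta'-1$ have rank at most $\kappa$. In particular $\theta,\theta'$ have kernels of dimension at most $\kappa$, and $|N-N'|\leq\kappa$. So the words ``large'' and ``almost all'' have the same meaning on both sides. The hypothesis of the theorem implies that
\begin{equation}\label{mult}
\sum a_kb_k=0\ \text{ in }\Gamma'(2L')\quad\Longrightarrow\quad\sum\theta(a_k)\theta(b_k)\in J^+.
\end{equation}
The situation is symmetric, so each statement about $\theta$ has a counterpart for $\theta'$.

\begin{lem}\label{transport} (Transport of functions)
Let $M$ be a line bundle on $X'$ with $\Gamma'(L'-M)$ large. Let $x,y\in\Gamma'(M)$, $y\neq0$. Then there is $\varphi\in\CC(X)$ such that $\theta(xu)=\varphi\,\theta(yu)$ for almost all $u\in\Gamma'(L'-M)$.
\end{lem}

\begin{proof}
Put $A(u)=\theta(yu)$ and $B(u)=\theta(xu)$. Since $(yu)(xu')=(yu')(xu)$, the minors lie in $J^+$ by eqn. (\ref{mult}). As $\dim J^+\leq\kappa N$, the rank one lemma applies.
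\end{proof}

\begin{lem}\label{fundamental}
For each fundamental bundle $H_i'$ on $X'$, there are a dominant line bundle $D_i$ on $X$, a subspace $U_i\subset\Gamma'(L'-H_i')$ of codimension at most $\eps N$, and linear maps
$$
\sigma_i:\Gamma'(H_i')\ra\Gamma(D_i),\qquad\vartheta_i:U_i\ra\Gamma(L-D_i)
$$
such that $\sigma_i$ is bijective, $\dim\ker\vartheta_i\leq\kappa$, and
\begin{equation}\label{factor}
\theta(xu)=\sigma_i(x)\,\vartheta_i(u)\qquad(x\in\Gamma'(H_i'),\ u\in U_i).
\end{equation}
In particular $h^0(D_i)\leq\kappa$, and $\Gamma(L-D_i)$ is large.
\end{lem}

\begin{proof}
Fix a basis of $\Gamma'(H_i')$ and an element $y_i$ of it. The basis has at most $\kappa$ elements. Applying Lemma \ref{transport} to each and extending linearly, we get a subspace $U_i$ and a linear map $\varphi_i:\Gamma'(H_i')\ra\CC(X)$ with
\begin{equation}\label{phi}
\theta(xu)=\varphi_i(x)\,\theta(y_iu)\quad(u\in U_i),\qquad\varphi_i(y_i)=1.
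\end{equation}
The map $\varphi_i$ is injective, since $\varphi_i(x)=0$ implies $xU_i\subset\ker\theta$. Clearing denominators, write $\varphi_i(x)=\sigma_i(x)/\sigma_i(y_i)$. Here $\sigma_i$ is an injective linear map onto a linear system without fixed divisor, in some line bundle $D_i$. Put $\vartheta_i(u)=\theta(y_iu)/\sigma_i(y_i)$. Then eqn. (\ref{factor}) holds. It shows that $\sigma_i(x)\vartheta_i(u)$ is regular for all $x$, so $\vartheta_i(u)$ is regular. The kernel of $\vartheta_i$ embeds in $\ker\theta$, and thus $\Gamma(L-D_i)$ is large.

It remains to show that $\sigma_i$ is onto. Let $s\in\Gamma(D_i)$. By Lemma \ref{transport} for $\theta'$, there is $\chi\in\CC(X')$ such that $\theta'(sw)=\chi\,\theta'(\sigma_i(y_i)w)$ for almost all $w\in\Gamma(L-D_i)$. Take $w=\vartheta_i(u)$. For almost all $u\in U_i$, we get
$$
\theta'(s\,\vartheta_i(u))=\chi\,\theta'\theta(y_iu)=\chi y_iu.
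$$
By Lemma \ref{sizes}(3), $x=\chi y_i$ is a regular section of $H_i'$. For almost all $u$ we also have $xu=\theta'\theta(xu)=\theta'(\sigma_i(x)\vartheta_i(u))$. Hence $\ker\theta'$ contains the product of $s-\sigma_i(x)$ with a large space. This forces $s=\sigma_i(x)$.
\end{proof}

\begin{prop}\label{iso}
There is an isomorphism $\psi:X\ra X'$ such that $\psi^*H_i'\cong D_i$, and the pull back of sections is $\sigma_i$.
\end{prop}

\begin{proof}
Let $M=\sum m_iH_i'$ be dominant, with $\Gamma'(L'-M)$ large, and put $y^M=\prod y_i^{m_i}$. Let $p$ be a polynomial of multidegree $(m_i)$, with at most $\kappa$ terms, in the basis elements of the $\Gamma'(H_i')$. Write $p(\varphi)\in\CC(X)$ for the result of substituting $\varphi_i(x)$ for each $x\in\Gamma'(H_i')$. We claim that
\begin{equation}\label{poly}
\theta(pu)=p(\varphi)\,\theta(y^Mu)\qquad\text{for almost all }u\in\Gamma'(L'-M).
\end{equation}
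It suffices to treat a monomial. It has at most $3d^2$ factors, because $M\leq L'$. We replace the factors by the $y_i$ one at a time, using eqn. (\ref{phi}). Each step requires that the product of $u$ with the other factors lie in some $U_i$, and this holds for almost all $u$. The claim follows.

Each $D_i$ is globally generated and each $\sigma_i$ is bijective. So the $\sigma_i$ define a morphism
$$
\psi:X\ra\prod_i\PP\,\Gamma'(H_i')^*.
$$
Let $p$ be an equation of $X'$ of multidegree $M=H_i'+H_j'$. By Lemma \ref{sizes}(1), eqn. (\ref{poly}) applies and gives $p(\varphi)\theta(y^Mu)=0$ for almost all $u$. Hence $p(\varphi)=0$. By Kostant's theorem, $\psi$ maps $X$ into $X'$.

By symmetry we also have a morphism $\psi':X'\ra X$. The space $\Gamma(D_i)$ has a basis of at most $\kappa$ monomials, and $\Gamma(L-D_i)$ is large. So eqn. (\ref{poly}) for $\theta'$ applies to all sections of $D_i$. Let $z\in\Gamma(D_i)$ be the monomial which plays the role of $y^M$. For almost all $u\in U_i$, and all $x$ in our basis of $\Gamma'(H_i')$, we obtain
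$$
xu=\theta'\theta(xu)=\theta'(\sigma_i(x)\vartheta_i(u))=\psi'^*\big(\sigma_i(x)/z\big)\cdot\theta'(z\,\vartheta_i(u)).
$$
Fix one such $u\neq0$. Then the sections $\psi'^*\sigma_i(x)$ have the same ratios as the sections $x$. Thus $\psi\psi'$ agrees with the identity after projection to each factor $\PP\,\Gamma'(H_i')^*$, and so $\psi\psi'=1$. By symmetry, $\psi'\psi=1$.
\end{proof}

We now identify $X'$ with $X$ by means of $\psi$. Then $L'=L$, $V'=V$, and $D_i=H_i'=H_i$ after renumbering. Eqn. (\ref{factor}) becomes
\begin{equation}\label{factor2}
\theta(xu)=x\,\vartheta_i(u)\qquad(x\in\Gamma(H_i),\ u\in U_i).
\end{equation}
Counting dimensions, $\vartheta_i(U_i)$ has codimension at most $\eps N$ in $\Gamma(L-H_i)$.

\begin{prop}\label{scalar}
There is a constant $c\neq0$ such that $\theta(a)-ca\in J(0)$ for all $a\in V$.
\end{prop}

\begin{proof}
Let $x,y\in\Gamma(H_i)$, and let $w\in\Gamma(L-H_i)$ be arbitrary. For $u\in U_i$, eqns. (\ref{mult}) and (\ref{factor2}) give
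$$
\big(y\,\theta(xw)-x\,\theta(yw)\big)\,\vartheta_i(u)=\theta(xw)\theta(yu)-\theta(yw)\theta(xu)\in J^+.
$$
By Proposition \ref{division}, we get the exact relation
\begin{equation}\label{swap}
y\,\theta(xw)-x\,\theta(yw)\in J(H_i).
\end{equation}

Now let $a=x_1\cdots x_n$ and $b=y_1\cdots y_n$ be elements of $V$, where for each $k$, $x_k$ and $y_k$ are sections of the same fundamental bundle. Put
$$
a_k=y_1\cdots y_kx_{k+1}\cdots x_n,\qquad b_k=x_1\cdots x_ky_{k+1}\cdots y_n.
$$
Multiplying eqn. (\ref{swap}) by the common factors of $b_{k-1}$ and $b_k$, we find that $b_{k-1}\theta(a_{k-1})-b_k\theta(a_k)\in J(L)$. We sum over $k$. Since such products span $V$, it follows that
\begin{equation}\label{symm}
b\,\theta(a)-a\,\theta(b)\in J(L)\qquad\text{for all }a,b\in V.
\end{equation}

Apply the rank one lemma to $A=1$ and $B=\theta$. There is $c\in\CC(X)$ with $\theta(b)=cb$ for almost all $b\in V$. By Lemma \ref{sizes}(3), $c$ is regular, hence constant. It is nonzero because $\dim\ker\theta\leq\kappa$. For any $a\in V$, eqn. (\ref{symm}) now says that $(\theta(a)-ca)\,b\in J(L)$ for almost all $b$. Proposition \ref{division} with $M=0$ completes the proof.
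\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f,f'\in V$ be equations of $Y,Y'$. By construction $\theta$ maps $J'(0)$ into $J(0)$, so $J'(0)\subset J(0)$ by Proposition \ref{scalar}. The two spaces have the same codimension, and so they are equal.

The space $\mathfrak a=H^0(X,\cA)$ is the Lie algebra of the automorphism group of the pair $(X,L)$, and we have shown that $\mathfrak af=\mathfrak af'=J(0)$. This space contains $f$ and $f'$. Put $f_t=f+t(f'-f)$. Then $\mathfrak af_t\subset J(0)$, with equality for all $t$ outside a finite set which contains neither $0$ nor $1$. Join $0$ to $1$ by a smooth path $t(s)$ avoiding this set. We can choose $\xi(s)\in\mathfrak a$, smooth in $s$, such that $\frac d{ds}f_{t(s)}=\xi(s)f_{t(s)}$. Integrating $\xi(s)$, we obtain an automorphism of $(X,L)$ which sends $f$ to $f'$.
\end{proof}

\section{Period integrals and Torelli theorems}\label{sec-torelli}

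Put $n=d-1$. Let $B\subset V$ be a small ball through $f$ in an affine space complementary to $J(0)$. By Proposition \ref{ivhs}, the Kodaira-Spencer map is bijective at every point of $B$. So $B$ is a local moduli space of $Y$, and its translates under the automorphisms of $(X,L)$ fill a neighborhood of $f$.

Contraction with $\omega=\omega_f$ gives isomorphisms
$$
H^q(Y,\wedge^qT_Y)\cong H^{n-q,q}(Y).
$$
For $q\leq2$ these spaces lie in the vanishing cohomology, since all classes on $X$ have type $(p,p)$. By Griffiths' description of the derivative of the period map, $\xi\in H^1(Y,T_Y)$ acts on $\oplus_qH^{n-q,q}(Y)$ by contraction. Hence
\begin{equation}\label{kernel}
I(Y)=\Big\{\sum\xi_k\xi_k'\ \Big|\ \sum\xi_k(\xi_k'(\omega))=0\ \text{ in }H^{n-2,2}(Y)\Big\}.
\end{equation}
Moreover, $\omega$ and its first derivatives along $B$ span $F^{n-1}H^n(Y)$. So a combination of second derivatives of $\omega$ at $f$ can be cancelled by derivatives of lower order iff its symbol lies in $I(Y)$. This is the description of $I(Y)$ given in the introduction. Theorem \ref{main} therefore says that the $2$-jet of the period integrals at one point, in any local coordinates on $B$, determines $X$ and $Y$, and with them the tautological system.

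\begin{proof}[Proof of Corollary \ref{torelli}]
(1) An isomorphism of infinitesimal variations consists of isomorphisms of the spaces $H^1(T)$ and of the Hodge summands, compatible with the action. By eqn. (\ref{kernel}) it carries $I(Y')$ onto $I(Y)$, and Theorem \ref{main} applies.

(2) By very general we mean outside a countable union of locally closed analytic subsets of positive codimension in $V$. Cover the moduli of the smooth anticanonical hypersurfaces, in all flag varieties of dimension $d$, by countably many balls as above. Take them so small that their period maps are embeddings, as we may by the local Torelli theorem. There are countably many triples $(B,B',\Phi)$, where $B$ is such a ball for $X$, $B'$ is any such ball, and $\Phi$ is an isomorphism between the two constant local systems of rational vanishing cohomology.

For each triple, let $S\subset B$ be the set of points whose Hodge filtration corresponds under $\Phi$ to that of some point of $B'$. This is a locally closed analytic subset. If it is not empty, then $\dim B=h^{n-1,1}=\dim B'$. Discard the points at which $S$ has positive codimension, together with their translates in $V$. At any remaining point of $S$, the images of the two period maps coincide locally. Their tangent spaces then coincide as well, which gives an isomorphism of infinitesimal variations. Now apply (1).

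(3) An equivalence induces an isomorphism of graded rings $HH^*(Y)\cong HH^*(Y')$ \cite[Ch.~6]{Huy}. By a theorem of Kontsevich, proved in \cite{CV}, $HH^*(Y)$ is isomorphic as a graded ring to $\oplus_{p,q}H^q(Y,\wedge^pT_Y)$. By the Lefschetz hyperplane theorem, both $H^2(Y,\cO_Y)$ and $H^0(Y,\wedge^2T_Y)\cong H^{n-2,0}(Y)$ vanish. So $HH^2(Y)\cong H^1(Y,T_Y)$, and $I(Y)$ corresponds to the kernel of $\Sym^2HH^2(Y)\ra HH^4(Y)$. The same holds for $Y'$, and Theorem \ref{main} applies.
\end{proof}

\section{Examples}\label{sec-ex}

\begin{exm} $X=G(k,m)$, the Grassmannian of $k$-planes in $\CC^m$.

Here $d=k(m-k)$, and $f$ is a form of degree $m$ in the Pl\"ucker coordinates. The bundle $\wedge^2T_X$ is a sum of irreducible globally generated homogeneous bundles. So it has no $H^1$, and $J^+=J(L)$. Put $R^1=V/J(0)$ and $R^2=\Gamma(2L)/J(L)$. For all but finitely many Grassmannians, the single multiplication map $R^1\times R^1\ra R^2$ determines both $X$ and the smooth hypersurface $Y$. For $k=1$, these spaces are the pieces of degree $m$ and $2m$ of the usual Jacobian ring. In this case we recover Voisin's theorem in large dimension, using only the first order variation.
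\end{exm}

\begin{exm} $X=(\PP^1)^d$.

Here $N=3^d$ and $h^0(2L)=5^d$. Again $J^+=J(L)$, and
$$
\dim J^+\leq h^0(L)+h^0(T_X\otimes L)=(1+5d/3)\,3^d.
$$
So for large $d$ the Jacobian ideal is an exponentially small part of $\Gamma(2L)$, as the proof requires. For $d=4$ the picture is quite different. The CY threefold $Y$ has $h^{2,1}=68$, and $J^+$ has dimension $557$ in a space of dimension $625$. A comparison of sizes gives no information here, and the families of small dimension will need another idea.
\end{exm}

\end{document}
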